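\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=3.5cm,bmargin=3.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\pel}{\mathbf{P}}
\newcommand{\vs}{\mathcal{R}}
\newcommand{\iclass}[1]{\langle #1\rangle^{\vs}_{\cong}}
\newcommand{\SIG}{\mathbf{\Sigma}^1_1}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\IF}{\mathbf{IF}}
\newcommand{\WF}{\mathbf{WF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\restrict}[1]{\mathord{\upharpoonright}_{#1}}
\DeclareMathOperator{\aspan}{span}
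\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Free spaces isomorphic to Pe{\l}czy\'nski's space]{A short proof of Smith's theorem on Lipschitz-free spaces isomorphic to Pe{\l}czy\'nski's space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of R.~J.~Smith's theorem that the complete separable metric spaces $M$ for which $\free{M}$ is isomorphic to Pe{\l}czy\'nski's universal basis space form a $\SIG$-complete class.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a metric space $M$ with base point $0$, write $\Lip_0(M)$ for the space of Lipschitz functions $h\colon M\to\R$ with $h(0)=0$, normed by the least Lipschitz constant. Evaluation at $x\in M$ defines a functional $\delta(x)\in\Lip_0(M)^*$, and these functionals generate a closed subspace $\free{M}$, the Lipschitz-free (or simply free) space over $M$. General references are \cite{GK,Weaver}.

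Pe{\l}czy\'nski's universal basis space $\pel$ \cite{Pel69} arises as a free space in several ways. Writing $\cong$ for linear isomorphism, we have $\pel\cong\free{\pel}$ by Godefroy and Kalton \cite[p.~139]{GK}, and $\pel\cong\free{K}$ for a suitable compact set $K$ by Garc\'ia-Lirola and Proch\'azka \cite{GLP}. One may therefore ask how hard it is to recognise the metric spaces that give rise to $\pel$.

The question is made precise by the coding in \cite{SmithA,SmithB}. Let $\vs$ be the Polish space of metrics on $\omega=\{0,1,2,\ldots\}$, with the topology of pointwise convergence. For $d\in\vs$, let $M_d$ be the completion of $(\omega,d)$, based at $0$. Every infinite complete separable metric space is isometric to some $M_d$. For a separable Banach space $X$, put
\[
\iclass{X}=\{d\in\vs : \free{M_d}\cong X\}.
\]

Among all separable Banach spaces, the isomorphism class of $\pel$ was shown to be non-Borel by Bossard \cite{Bossard}, and that of $c_0$ by Kurka \cite{Kurka}. Smith proved that the class of $\pel$ remains as complicated as possible when only free spaces are considered. Our aim is to give a simpler proof of his result.

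\begin{theorem}[{Smith \cite[Theorem 1.1]{SmithB}}]\label{th:main}
$\iclass{\pel}$ is a $\SIG$-complete subset of $\vs$.
\end{theorem}

In particular, isomorphism of free spaces is not a Borel relation on $\vs$. Further consequences can be found in \cite[Section 1]{SmithB}.

We keep the overall plan of \cite{SmithB}. A tree is turned into a metric space whose free space always has the bounded approximation property (BAP), contains a complemented copy of $\pel$ if the tree is ill-founded, and is too small to be $\pel$ otherwise. The difficult part of \cite{SmithB} is the BAP. It is obtained there from a positive version of the metric approximation property, which involves reworking the smoothing and interpolation argument of \cite{PS}, representing positive elements by measures, and perturbing operators without losing positivity. A long analysis of cases then follows \cite[Lemmas 3.1--3.6]{SmithB}.

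We avoid these steps by using a different metric space. We start from the compact set $K$ of \cite{GLP} in place of a ball of $\pel$. Above a node of height $n$ we put a finite subset of $K$ in place of a single point, and we take this subset large enough to support an approximation of the identity of $\free{K}$ with error at most $2^{-n}$ on all of $\delta(K)$. The error is then no larger than the distance from the node to any other node, and the BAP follows from the triangle inequality. We also treat well-founded trees directly, using $\ell_1$-sums, so the theorem of \cite{AGPP} on the Radon-Nikod\'ym property, which is used in \cite{SmithB}, is not required.

Section \ref{sec:prelims} states the results that we quote and constructs the metric spaces. Section \ref{sec:proof} proves the theorem and closes with a question. No result of \cite{SmithA,SmithB} is assumed, but several ideas come from those papers.

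\begin{remark}
Adding a tree ultrametric to the metric of a fixed space, and recovering that space as a retract at the end of an infinite branch, are ideas from \cite[Lemmas 3.7--3.9]{SmithA}; our Lemma \ref{lm:IF} adapts the argument given there. The continuity argument in Proposition \ref{pr:analytic} is that of \cite[Proposition 3.1]{SmithA}. The map $v$ onto a finite subtree, used in Lemma \ref{lm:BAP}, appears in \cite[Lemma 2.4]{SmithB}. Lemma \ref{lm:approx} is, in predual form, the easy implication in Godefroy's description of the BAP for free spaces over compact sets by near-extension operators \cite{Godefroy}. What we add is the matching of the approximation error to the scale of the tree, and the resulting proof of Lemma \ref{lm:BAP}.
\end{remark}

\section{Notation and preliminaries}\label{sec:prelims}

All Banach spaces are real. A Banach space $X$ has the $\lambda$-BAP if, for every compact $C\subseteq X$ and $\ep>0$, some finite-rank operator $B$ on $X$ satisfies $\n{B}\leq\lambda$ and $\n{Bm-m}\leq\ep$ for all $m\in C$. It has the BAP if this holds for some $\lambda$. It has the Schur property if its weakly convergent sequences converge in norm. The Schur property is invariant under isomorphisms and passes to subspaces, and an $\ell_1$-sum of spaces with the Schur property has it too (see e.g.~\cite{Tanbay}).

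We use the following basic facts about free spaces \cite[Chapter 3]{Weaver}. The map $\delta\colon M\to\free{M}$ is an isometric embedding and $\free{M}^*=\Lip_0(M)$. Every Lipschitz map $f$ from $M$ to a Banach space, with $f(0)=0$, has a linearisation: a unique operator on $\free{M}$ that sends each $\delta(x)$ to $f(x)$. Its norm is $\Lip(f)$. If $0\in N\subseteq M$, then $\free{N}$ is identified isometrically with the closed span of $\delta(N)$ in $\free{M}$. Completing $M$ or moving its base point leaves $\free{M}$ unchanged up to linear isometry.

Two results about $\pel$ are needed.

\begin{theorem}[Pe{\l}czy\'nski \cite{Pel69,Pel71}]\label{th:pel}
The space $\pel$ has a Schauder basis, and hence the BAP. Every separable Banach space $X$ with the BAP is isomorphic to a complemented subspace of $\pel$. If such an $X$ also has a complemented subspace isomorphic to $\pel$, then $X\cong\pel$.
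\end{theorem}

The last assertion is the decomposition method, applied with $\pel\cong\ell_2(\pel)$; see \cite[Section 15.3]{AK}.

\begin{theorem}[{Garc\'ia-Lirola and Proch\'azka \cite[Theorem 1]{GLP}}]\label{th:K}
There is a compact metric space $K$ with $\free{K}\cong\pel$.
\end{theorem}

This takes the place of the isomorphism between $\pel$ and the free space over its ball, which is quoted in \cite{SmithB}. The set $K$ is the closed convex hull of $\{e_n/n : n\geq1\}$ for a normalised basis $(e_n)$ of $\pel$, and the proof is a short deduction from Theorem \ref{th:pel}, \cite{PS} and \cite[Theorem 4]{GO}. From now on we fix $K$, denote its metric by $\theta$, and choose a base point $0\in K$.

\begin{lemma}[{cf.~\cite{Godefroy}}]\label{lm:approx}
There are a constant $L$, finite sets $F_0\subseteq F_1\subseteq\cdots\subseteq K$ which contain $0$ and have dense union, and operators $A_n\colon\free{K}\to\free{F_n}$, such that
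\begin{equation}\label{eq:approx}
\n{A_n}\leq L\quad\text{and}\quad\n{A_n\delta(x)-\delta(x)}\leq2^{-n},\qquad x\in K,\ n\in\omega.
\end{equation}
\end{lemma}

\begin{proof}
The space $\free{K}$ has the $\lambda$-BAP for some $\lambda$, and $\delta(K)$ is compact. So, given $n$, there is a finite-rank operator $B=\sum_{j=1}^k\langle h_j,\cdot\,\rangle m_j$ on $\free{K}$ with $\n{B}\leq\lambda$ and $\n{B\delta(x)-\delta(x)}\leq2^{-n-1}$ for all $x\in K$. Replacing each $m_j$ by a close enough element of $\aspan\delta(K)$ gives an operator $A_n$ that satisfies \eqref{eq:approx} with $L=\lambda+1$. Its range lies in $\free{F_n}$ for some finite set $F_n\ni0$. Finally, enlarge the sets $F_n$ so that they increase and have dense union.
\end{proof}

For descriptive set theory we refer to \cite{Kechris}. Let $\omega^{<\omega}$ be the set of finite sequences in $\omega$. We write $|s|$ for the length of $s$, $s\preccurlyeq t$ if $s$ is an initial segment of $t$, and $s\wedge t$ for the longest common initial segment of $s$ and $t$. A tree is a subset of $\omega^{<\omega}$ closed under taking initial segments, and the trees form a closed subset $\Tr$ of $2^{\omega^{<\omega}}$. A tree $T$ is ill-founded, written $T\in\IF$, if there is $b\in\omega^\omega$ with $b\restrict{n}\in T$ for all $n$. Otherwise it is well-founded, written $T\in\WF$.

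A $\SIG$ (that is, analytic) set is $\SIG$-complete if every $\SIG$ subset of a zero-dimensional Polish space is its preimage under a continuous map. The set $\IF$ is $\SIG$-complete \cite[Theorem 27.1]{Kechris}. Thus we must show that $\iclass{\pel}$ is $\SIG$ and that $\IF$ is a continuous preimage of it. The first task is routine.

\begin{proposition}\label{pr:analytic}
For every separable Banach space $X$, the set $\iclass{X}$ is $\SIG$.
\end{proposition}

\begin{proof}
For a finitely supported rational sequence $a$, let $\nu_a(d)$ be the norm of $\sum_ia_i\delta(i)$ in $\free{M_d}$. If $a$ is supported in $\{0,\ldots,n\}$, this norm can be computed in the free space over that finite set. Hence it changes by a factor of at most $c$ when the distances in $\{0,\ldots,n\}$ do, and so $\nu_a$ is continuous on $\vs$. Now $\free{M_d}\cong X$ if and only if there are an integer $k\geq1$ and a sequence $(y_i)\in X^\omega$ with dense linear span such that
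\[
k^{-1}\nu_a(d)\leq\Big\|\sum_ia_iy_i\Big\|\leq k\,\nu_a(d)\quad\text{for all }a.
\]
These conditions on $(d,k,(y_i))$ are Borel, so $\iclass{X}$ is a projection of a Borel set.
\end{proof}

We can now define our metric spaces. Let $\rho$ be the ultrametric on $\omega^{<\omega}$ given by $\rho(s,t)=2^{-|s\wedge t|}$ for $s\neq t$. Give $\omega^{<\omega}\times K$ the base point $(\varnothing,0)$ and the metric
\[
\eta\big((s,x),(t,y)\big)=\rho(s,t)+\theta(x,y).
\]
For a non-empty tree $T$, consider the countable subspace
\[
N_T=\{(s,x) : s\in T,\ x\in F_{|s|}\}.
\]
Only infinite spaces have codes in $\vs$, so we set $T^+=T\cup\{s\in\omega^{<\omega} : |s|\leq1\}$ for $T\in\Tr$. This is an infinite tree, and it is ill-founded exactly when $T$ is.

\begin{lemma}\label{lm:coding}
There is a continuous map $\Delta\colon\Tr\to\vs$ such that $(\omega,\Delta(T))$ is isometric to $N_{T^+}$ for every $T\in\Tr$.
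\end{lemma}

\begin{proof}
List $N_{\omega^{<\omega}}$ without repetition as $(q_k)_{k\in\omega}$, starting with the base point. Let $k_0(T)<k_1(T)<\cdots$ be the indices of the points of $N_{T^+}$, and put
\[
\Delta(T)(i,j)=\eta(q_{k_i(T)},q_{k_j(T)}).
\]
Each set $\{T : q_k\in N_{T^+}\}$ is clopen in $\Tr$. Therefore each $k_i$ is locally constant, and $\Delta$ is continuous.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

We prove three lemmas about $\free{N_T}$. The first is the main one.

\begin{lemma}\label{lm:BAP}
For every non-empty tree $T$, the space $\free{N_T}$ has the BAP.
\end{lemma}

\begin{proof}
We compute in $\free{T\times K}$, which contains $\free{N_T}$ isometrically. For $r\in T$, let $J_r\colon\free{K}\to\free{T\times K}$ be the linearisation of the $1$-Lipschitz map $x\mapsto\delta(r,x)-\delta(r,0)$, and put
\[
g_r(x)=\delta(r,0)+J_rA_{|r|}\delta(x),\qquad x\in K.
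\]
The map $g_r$ is $L$-Lipschitz and takes its values in $\aspan\{\delta(r,y) : y\in F_{|r|}\}$. By \eqref{eq:approx},
\begin{equation}\label{eq:g}
\n{g_r(x)-\delta(r,x)}=\n{J_r\big(A_{|r|}\delta(x)-\delta(x)\big)}\leq2^{-|r|},\qquad x\in K.
\end{equation}

Let $S\subseteq T$ be a non-empty finite tree. For $s\in T$, let $v(s)$ be the longest initial segment of $s$ that lies in $S$. Define $f\colon N_T\to\free{N_S}$ by
\[
f(s,x)=\begin{cases}\delta(s,x)&\text{if }s\in S,\\ g_{v(s)}(x)&\text{if }s\notin S.\end{cases}
\]
Since $\n{\delta(v(s),x)-\delta(s,x)}=\rho(v(s),s)\leq2^{-|v(s)|}$, it follows from \eqref{eq:g} that
\begin{equation}\label{eq:f}
\n{f(s,x)-\delta(s,x)}\leq2\cdot2^{-|v(s)|},\qquad(s,x)\in N_T.
\end{equation}

We claim that $\Lip(f)\leq\max\{L,5\}$. Take points $p=(s,x)$ and $q=(t,y)$ of $N_T$.

Suppose that $s\wedge t\notin S$. As $S$ is a tree, every initial segment of $s$ or $t$ that lies in $S$ is shorter than $s\wedge t$. Hence $s,t\notin S$ and $v(s)=v(t)$, so
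\[
\n{f(p)-f(q)}=\n{g_{v(s)}(x)-g_{v(s)}(y)}\leq L\,\theta(x,y)\leq L\,\eta(p,q).
\]

Suppose instead that $s\wedge t\in S$. If $s=t$, then $f(p)-f(q)=\delta(p)-\delta(q)$, which has norm $\eta(p,q)$. If $s\neq t$, then $2^{-|v(s)|}$ and $2^{-|v(t)|}$ are at most $\rho(s,t)$, because $v(s)$ and $v(t)$ both extend $s\wedge t$. So \eqref{eq:f} gives
\[
\n{f(p)-f(q)}\leq\n{\delta(p)-\delta(q)}+4\rho(s,t)\leq5\,\eta(p,q).
\]
This proves the claim.

The map $f$ agrees with $\delta$ on $N_S$, which contains the base point. Its linearisation $Q_S$ is therefore a projection of $\free{N_T}$ onto the finite-dimensional space $\free{N_S}$, and $\n{Q_S}\leq\max\{L,5\}$. Let $S$ run through an increasing sequence of finite trees with union $T$. The spaces $\free{N_S}$ then increase and have dense union in $\free{N_T}$, so the $Q_S$ converge to the identity uniformly on compact sets.
\end{proof}

Next, an infinite branch produces a copy of $K$ in the completion of $N_T$.

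\begin{lemma}\label{lm:IF}
If $T\in\IF$, then $\free{N_T}$ has a complemented subspace isomorphic to $\free{K}$.
\end{lemma}

\begin{proof}
Let $M$ be the completion of $N_T$, and choose $b\in\omega^\omega$ with $b\restrict{n}\in T$ for all $n$. If $x\in F_k$, then $(b\restrict{n},x)_{n\geq k}$ is a Cauchy sequence in $N_T$; call its limit $\iota(x)\in M$. The map $\iota$ is isometric on $\bigcup_kF_k$, so it extends to an isometric embedding $\iota\colon K\to M$. The map $(s,x)\mapsto x$ extends to a $1$-Lipschitz map $\pi\colon M\to K$, and $\pi\circ\iota$ is the identity on $\bigcup_kF_k$, hence on $K$.

Let $U\colon\free{K}\to\free{M}$ and $V\colon\free{M}\to\free{K}$ be the linearisations of $x\mapsto\delta(\iota(x))-\delta(\iota(0))$ and $\delta\circ\pi$, respectively. Then $VU$ is the identity. So $U$ is an isomorphic embedding, and $UV$ projects $\free{M}=\free{N_T}$ onto its range.
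\end{proof}

If there is no infinite branch, the free space is built from finite-dimensional spaces by repeated $\ell_1$-sums. An induction of this kind is used for countable compact spaces in \cite{HLP}, and far more general results are proved in \cite{AGPP}. The case we need is elementary.

\begin{lemma}\label{lm:WF}
If $T\in\WF$ is non-empty, then $\free{N_T}$ has the Schur property.
\end{lemma}

\begin{proof}
For $s\in T$, let $C_s=\{(t,x)\in N_T : s\preccurlyeq t\}$, based at $p_s=(s,0)$. Let $\mathcal{E}$ be the partition of $C_s$ into the finite set $\{s\}\times F_{|s|}$ and the sets $C_t$, where $t$ is an immediate successor of $s$ in $T$. Points in different members of $\mathcal{E}$ are at least $2^{-|s|}$ apart, and $\diam C_s\leq D:=1+\diam K$. Consequently, if $h\colon C_s\to\R$ vanishes at $p_s$ and is $1$-Lipschitz on $E\cup\{p_s\}$ for each $E\in\mathcal{E}$, then $|h|\leq D$ and $\Lip(h)\leq2^{|s|+1}D$.

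It follows that restriction to these sets is a bijection from $\Lip_0(C_s)$ onto the $\ell_\infty$-sum of the spaces $\Lip_0(E\cup\{p_s\})$. This bijection is the adjoint of the summation operator
\[
\Big(\bigoplus_{E\in\mathcal{E}}\free{E\cup\{p_s\}}\Big)_{\ell_1}\longrightarrow\free{C_s},
\]
which is therefore an isomorphism. One summand is finite-dimensional, and the others have the form $\free{C_t\cup\{p_s\}}\cong\free{C_t}\oplus\R$. Thus, if $\free{C_s}$ fails the Schur property, so does $\free{C_t}$ for some immediate successor $t\in T$ of $s$. If $\free{N_T}=\free{C_\varnothing}$ failed it, repeating this step would give an infinite branch of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Delta$ be the continuous map of Lemma \ref{lm:coding}, so that $\free{M_{\Delta(T)}}$ is isometric to the separable space $\free{N_{T^+}}$. If $T\in\IF$, this space has the BAP by Lemma \ref{lm:BAP} and contains a complemented copy of $\free{K}\cong\pel$ by Lemma \ref{lm:IF}. By Theorem \ref{th:pel}, it is isomorphic to $\pel$. If $T\in\WF$, it has the Schur property by Lemma \ref{lm:WF}, so it is not isomorphic to $\pel$, which contains a copy of $\ell_2$. Hence
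\[
\IF=\Delta^{-1}\big(\iclass{\pel}\big).
\]
Together with Proposition \ref{pr:analytic}, this shows that $\iclass{\pel}$ is $\SIG$-complete.
\end{proof}

The completion of $N_T$ fails to be compact as soon as some node of $T$ has infinitely many immediate successors. So, although $K$ is compact, the argument does not answer the following question.

\begin{problem}
Is the set of $d\in\iclass{\pel}$ for which $M_d$ is compact also $\SIG$-complete?
\end{problem}

\end{document}
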